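# Proportional Representation under Single-Crossing Preferences: Lines, Trees, Grids and Median Graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider winner determination for the Chamberlin–Courant rule with $n$ voters, $m$ candidates and committee size $k$, when preferences are single-crossing on a median graph. We improve the bounds of Constantinescu and Elkind (2021) for lines and trees, and settle both of their open problems. For the line, we obtain the optimal running time $O(nm)$ for every $k$ and every misrepresentation function. For trees, we replace their $O(nmk)$ bound by $O(nm+m^2k)$, and also by an expected time of $nmk/2^{\Omega((\log k)^{1/4})}$. For grids, we prove their conjecture that optimal solutions are laminar, which gives an exact polynomial-time algorithm in every dimension. For general median graphs, we show that the problem is NP-hard, even for the Borda misrepresentation function.

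## 1 Introduction

The rule of Chamberlin and Courant (1983) elects a committee of at most $k$ candidates, lets each voter be represented by her favorite member, and minimizes the voters' total dissatisfaction. Finding such a committee is NP-hard (Procaccia, Rosenschein, and Zohar 2008; Lu and Boutilier 2011), which has motivated a search for tractable preference domains. Skowron et al. (2015) showed that the single-crossing domain is one of them. Clearwater, Puppe, and Slinko (2015) studied its extensions to trees and median graphs.

The work closest to ours is that of Constantinescu and Elkind (2021). For the line, they use a concave Monge property to obtain almost-linear running times. For trees, they give the first polynomial-time algorithm. For grids, they give an algorithm that is exact if a structural conjecture holds, and that otherwise needs $k^2$ seats to match the optimum for $k$ seats. They leave open this conjecture and the complexity of the problem on general median graphs.

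Later work has treated neighboring domains. Sornat, Vassilevska Williams, and Xu (2022) solve the single-peaked case in time $O(nm\log n+m^{1+o(1)})$, and Constantinescu and Wattenhofer (2022) give a polynomial-time algorithm for two-crossing preferences. We know of no improvement to the bounds of Constantinescu and Elkind, and of no answer to their two questions.

**Our Contribution** The table below summarizes our results. All of our algorithms work for arbitrary misrepresentation functions.

| Graph | Constantinescu and Elkind | This paper |
|---|---|---|
| Line | $O(nmk)$; $nm2^{O(\sqrt{\log k\log\log n})}$ for $k=\Omega(\log n)$; $O(nm\log(nm))$ for Borda | $O(nm)$, which is optimal |
| Tree | $O(nmk)$ | $O(nm+m^2k)$; expected $nmk/2^{\Omega((\log k)^{1/4})}$ |
| Grid | polynomial under a conjecture | conjecture proved; polynomial in every dimension |
| Median graph | open | NP-hard |

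For the line, we split the cost of a block of voters into three terms, none of which depends on both ends of the block. Each additional seat then costs only $O(n+m)$ time.

Our first algorithm for trees exploits the fact that two candidates cross on at most one edge. It runs in linear time once $n\ge mk$. The second uses fast $(\min,+)$-products, and saves more than any power of $\log k$ whatever the relation between $n$ and $m$.

For grids, we show that every committee with at least two members, all of whom represent someone, contains two members whose comparison divides no member's constituency. This holds on every median graph. Nevertheless, the problem is already hard on a product of two stars.

## 2 Preliminaries

Let $[n]=\{1,\dots,n\}$ and $[i:j]=\{i,\dots,j\}$. There is a set $V$ of $n$ voters and a set $C=[m]$ of candidates. Voter $v$ has a linear order $\succ_v$ on $C$, and we put $V_{ab}=\{v: a\succ_v b\}$. A *misrepresentation function* is a map $\rho:V\times C\to\mathbb Q$ such that $a\succ_v b$ implies $\rho(v,a)\le\rho(v,b)$. The *Borda* function is $\rho_B(v,c)=|\{a:a\succ_v c\}|$.

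As in earlier work, additions, subtractions and comparisons take unit time. By subtracting a constant for each voter, we may assume that $\min_c\rho(v,c)=0$ for all $v$.

**Multiwinner Rules** A *$k$-assignment* is a map $w:V\to C$ with $|w(V)|\le k$. Its *cost* is $\sum_v\rho(v,w(v))$, and it is *optimal* if its cost is minimum. The problem CC-Winner asks for the committee $w(V)$ of an optimal $k$-assignment. We may assume that $k\le\min\{n,m\}$. We describe how to compute the optimal cost; unless we say otherwise, a committee is recovered by storing minimizers.

The *cell* of $c\in w(V)$ is $w^{-1}(c)$. An optimal $k$-assignment is *canonical* if every voter is assigned her favorite member of $w(V)$. A canonical assignment is *efficient* if, for each $c\in w(V)$, no candidate is preferred to $c$ by all voters in the cell of $c$.

**Lemma 1.** *Every instance has an efficient $k$-assignment.*

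*Proof.* Among the optimal $k$-assignments, take one with the least cost under $\rho_B$. Suppose that a voter prefers another committee member, or that a whole cell prefers some other candidate. Reassigning that voter or that cell increases neither the committee size nor the cost under $\rho$. It strictly decreases the cost under $\rho_B$, a contradiction. ∎

**Single-Crossing Preferences** A connected graph is a *median graph* if for any three vertices there is exactly one vertex, their *median*, that lies on a shortest path between each two of them. Paths, trees and grids $[n_1]\times\dots\times[n_d]$ are examples. A vertex set is *convex* if it contains all shortest paths between its members.

Preferences are *single-crossing* on a median graph $G$ with vertex set $V$ if each pair of candidates changes order at most once along each shortest path. Equivalently, every set $V_{ab}$ is convex. The graph is part of the input. We write CC-Winner-SC, CC-Winner-SCT and CC-Winner-SCG for the cases of a path, a tree and a grid.

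In a canonical assignment, the cell of $c$ is $\bigcap_{a\in w(V)\setminus\{c\}}V_{ca}$. It is therefore convex, and in particular connected.

**Monge Matrices** A matrix $M$ is *Monge* if $M[i+1,j]-M[i,j]$ is non-increasing in $j$ for every $i$. This property is preserved by transposition and by adding a constant to a row or a column. The SMAWK algorithm (Aggarwal et al. 1987) finds all row minima of a $p\times q$ Monge matrix in time $O(p+q)$, given constant-time access to its entries.

## 3 An Optimal Algorithm for Single-Crossing Preferences

Number the voters $1,\dots,n$ along the line, and rename the candidates so that $1\succ_1\dots\succ_1 m$. Then, for $a<b$, the set $V_{ab}$ is a prefix of $[n]$ and $V_{ba}$ is a suffix.

We decompose $\rho$ as $\alpha+\beta+\delta$, where
$$\alpha(v,c)=\min_{a\le c}\rho(v,a),\qquad \beta(v,c)=\min_{b\ge c}\rho(v,b),\qquad \delta=\rho-\alpha-\beta .$$
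Both $\alpha(v,c)$ and $\beta(v,c)$ lie between $0$ and $\rho(v,c)$, and at least one of them is $0$. Hence all three terms are non-negative. For $i,j\in[0:n]$ and $c\in C$, define
$$A[j,c]=\sum_{v\le j}\alpha(v,c),\qquad B[i,c]=\sum_{v>i}\beta(v,c),\qquad E[c]=\sum_{v\in V}\delta(v,c),$$
$$h(i,c,j)=B[i,c]+E[c]+A[j,c].$$

The quantity $h(i,c,j)$ may overestimate the cost of assigning $c$ to the voters in $[i+1:j]$, but it is exact on the blocks we need.

**Lemma 2.** *For all $i,j\in[0:n]$ and $c\in C$,*
$$h(i,c,j)\ge\sum_{i<v\le j}\rho(v,c).$$
*Equality holds if $[i+1:j]$ is the cell of $c$ in an efficient assignment.*

*Proof.* If $i\ge j$, the sum is empty and $h(i,c,j)\ge0$. If $i<j$, the left side exceeds the right side by
$$\sum_{v\le i}\bigl(\rho(v,c)-\beta(v,c)\bigr)+\sum_{v>j}\bigl(\rho(v,c)-\alpha(v,c)\bigr)\ \ge\ 0 .$$

Now let $[i+1:j]$ be the cell of $c$ in an efficient assignment. If a voter $v\le i$ preferred some $b>c$ to $c$, the suffix $V_{bc}$ would contain the whole cell, contradicting efficiency. Thus $\beta(v,c)=\rho(v,c)$ for $v\le i$. Similarly, if a voter $v>j$ preferred some $a<c$ to $c$, the prefix $V_{ac}$ would contain the cell. Thus $\alpha(v,c)=\rho(v,c)$ for $v>j$, and both sums vanish. ∎

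**Lemma 3.** *The matrices $A$ and $B$ are Monge.*

*Proof.* We have $A[j+1,c]-A[j,c]=\alpha(j+1,c)$ and $B[i+1,c]-B[i,c]=-\beta(i+1,c)$. By definition, $\alpha$ is non-increasing in $c$ and $\beta$ is non-decreasing in $c$. ∎

**Theorem 1.** *CC-Winner-SC can be solved in time $O(nm)$.*

*Proof.* For $\ell\in[k]$ and $j\in[0:n]$, let $dp[\ell,j]$ be the minimum of $\sum_{t=1}^{\ell}h(j_{t-1},c_t,j_t)$ over all $c_1,\dots,c_\ell\in C$ and all $j_0,\dots,j_\ell\in[0:n]$ with $j_0=0$ and $j_\ell=j$. Neither sequence is required to be monotone.

We claim that the optimal cost is $\min_{\ell\le k}dp[\ell,n]$. Given sequences with $j_\ell=n$, assign each voter $v$ to $c_t$, where $t$ is the first index with $j_t\ge v$. Then $j_{t-1}<v\le j_t$. Since $\rho\ge0$, Lemma 2 shows that this $\ell$-assignment costs at most $\sum_t h(j_{t-1},c_t,j_t)$. Conversely, the cells of an efficient assignment are intervals. By Lemma 2, listing them from left to right gives sequences whose value is the optimal cost.

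To fill in the table, set $dp'[1,c]=B[0,c]$ and use
$$dp[\ell,j]=\min_{c\in C}\bigl(dp'[\ell,c]+E[c]+A[j,c]\bigr),$$
$$dp'[\ell+1,c]=\min_{i\in[0:n]}\bigl(dp[\ell,i]+B[i,c]\bigr).$$
The arrays $A$, $B$ and $E$ take $O(nm)$ time to compute. For fixed $\ell$, each recurrence asks for the row minima of a matrix that is Monge by Lemma 3, so it takes $O(n+m)$ time. The total is $O(nm+k(n+m))$, which is $O(nm)$ because $k\le\min\{n,m\}$. ∎

No deterministic algorithm is asymptotically faster when $\rho$ is given as a table. Take $k=1$ and $n$ even. Let $\rho(v,c)=c-1$ for the first half of the voters and $\rho(v,c)=m-c$ for the second half, so that all candidates tie. Lowering any single entry by $1/2$ preserves the rankings and makes its candidate the unique winner. An algorithm must therefore read all $n(m-1)$ entries of the candidates it rejects.

## 4 Preferences Single-Crossing on a Tree

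Root the tree at a voter $r$, and let $T_x$ be the subtree rooted at $x$. Sequences in this section are indexed from $0$. Missing entries are $\infty$, and entries with index $k$ or more are discarded. Minima of sequences are taken entrywise, and $*$ denotes $(\min,+)$-convolution:
$$(f*g)[\ell]=\min_t\,(f[t]+g[\ell-t]).$$

Both of our algorithms use the following known estimate, which also underlies the analyses of Tamir (1996) and of Constantinescu and Elkind (2021).

**Lemma 4.** *Start with $N$ items in singleton groups, and repeatedly merge two groups. If merging groups of sizes $\lambda_1$ and $\lambda_2$ costs $\min\{k,\lambda_1\}\cdot\min\{k,\lambda_2\}$, then the total cost is at most $2Nk$.*

*Proof.* Order the items so that every group ever formed is an interval. The cost of a merge counts the pairs formed by one of the last $\min\{k,\lambda_1\}$ items of the left group and one of the first $\min\{k,\lambda_2\}$ items of the right group. The items in such a pair are less than $2k$ apart, and no pair is counted twice. ∎

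### 4.1 A Dynamic Program over Crossings

For a vertex $x$ with parent $y$, let
$$Z(x,c)=\{b\in C: c\succ_y b\text{ and }b\succ_x c\}$$
be the set of candidates that overtake $c$ on the edge above $x$. Put $Z(r,c)=\emptyset$, and define
$$\mu(x,c)=\sum_{u\in T_x}|Z(u,c)|,\qquad S(x,c)=\sum_{u\in T_x}\rho(u,c).$$

As $V_{bc}$ and $V_{cb}$ are both connected, $b$ and $c$ cross on at most one edge. Hence $\mu(r,c)<m$. Insertion sort turns the ranking of $y$ into that of $x$ in time $O(m)$ plus the number of crossings, and it lists these crossings. So $Z$, $\mu$ and $S$ can be computed in time $O(nm+m^2)$.

The idea is to measure costs relative to $S(x,c)$. The table of candidate $c$ then changes at only $O(m)$ vertices.

**Theorem 2.** *CC-Winner-SCT can be solved in time $O(nm+m^2k)$.*

*Proof.* We define sequences $f_{x,c}$ and $g_{x,c}$ from the leaves up. If $x$ has children $u_1,\dots,u_p$, let
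$$f_{x,c}=g_{u_1,c}*\dots*g_{u_p,c},$$
where the empty convolution is the one-entry sequence $(0)$. For $0\le\ell\le\mu(x,c)$, let
$$g_{x,c}[\ell]=\min\Bigl\{f_{x,c}[\ell],\ \min_{b\in Z(x,c)}\bigl(f_{x,b}[\ell-1]+S(x,b)-S(x,c)\bigr)\Bigr\}.$$
The algorithm returns $\min_{c\in C,\ \ell<k}\,(S(r,c)+f_{r,c}[\ell])$.

*Correctness.* Call an edge *cut* if its endpoints have different representatives. The following two statements hold by simultaneous induction.

- If finite, $S(x,c)+f_{x,c}[\ell]$ is the cost of an assignment on $T_x$ that gives $c$ to $x$ and has $\ell$ cut edges.
- If finite, $S(x,c)+g_{x,c}[\ell]$ is the cost of an assignment on $T_x$ with $\ell$ cut edges, where the edge above $x$ counts as cut exactly when $x$ does not receive $c$.

An assignment with $\ell<k$ cut edges uses at most $k$ candidates. Hence the returned value is at least the optimum.

For the converse, let $w$ be canonical. Its cells are connected, so it has fewer than $k$ cut edges. It suffices to check that the recurrences allow every choice made by $w$. Let $x$ have parent $y$, and let $c=w(y)$. The recurrences impose two restrictions at $x$.

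First, if $w(x)=b\ne c$, we need $b\in Z(x,c)$. This holds because $w$ is canonical.

Second, the number $\ell$ of cut edges with lower endpoint in $T_x$ must be at most $\mu(x,c)$. These endpoints are the top vertices of $\ell$ distinct cells inside $T_x$. The representative $b$ of such a cell is preferred to $c$ on that cell, but not at $y$. Thus $b\in Z(u,c)$ for some $u\in T_x$, and so $\ell\le\mu(x,c)$.

*Running time.* Fix $c$. If $\mu(u,c)=0$, then $g_{u,c}=(0)$, and we omit it from the convolution. If only one factor remains, $f_{x,c}$ is stored as a pointer to it. If $Z(x,c)=\emptyset$, then $g_{x,c}$ is a pointer to $f_{x,c}$. These steps take $O(n)$ time in total.

Every other $g_{x,c}$ takes $O(k|Z(x,c)|)$ time, which sums to $O(mk)$.

Every remaining convolution merges two disjoint non-empty groups of candidates that overtake $c$, namely those that do so in the subtrees its two operands describe. An operand whose group has size $\lambda$ has length at most $\min\{k,\lambda+1\}$. By Lemma 4, these convolutions take $O(mk)$ time.

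Summing $O(n+mk)$ over all $c$ proves the theorem. ∎

### 4.2 A Speedup for Any Number of Voters

Theorem 2 gives no gain when $n\le m$. Faster convolution alone does not help either: on a caterpillar, one operand of every convolution has constant length. We will instead process many vertices at once.

Write $(X\star Y)[i,j]=\min_t(X[i,t]+Y[t,j])$. We use two published results, which hold for real entries with unit-cost additions and comparisons. Infinite entries are simulated by a sufficiently large number.

- **(F1)** There is a constant $\gamma>0$ such that, for $d\le2^{\gamma\sqrt{\log N}}$, the product $\star$ of an $N\times d$ and a $d\times N$ matrix can be computed deterministically in time $N^2\log^{O(1)}N$ (Williams 2018, derandomized by Chan and Williams 2021).
- **(F2)** Two sequences of length $s$ can be convolved deterministically in time $s^2/2^{\Omega(\sqrt{\log s})}$. This is (F1) combined with the reduction of Bremner et al. (2014).

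We also need (F1) with the small dimension in a different position. The proof combines random sampling with the negative-triangle view of $\star$ due to Vassilevska Williams and Williams (2018).

**Lemma 5.** *For $d\le2^{\gamma\sqrt{\log N}}$, the product $X\star Y$ of an $N\times N$ matrix $X$ and an $N\times d$ matrix $Y$ can be computed in expected time $N^2\log^{O(1)}N$.*

*Proof.* Sample the index $1$, and each other index in $[N]$ independently with probability $1/d$. Let $U[i,j]$ be the minimum of $X[i,t]+Y[t,j]$ over the sampled $t$. Computing $U$ takes expected time $O(N^2)$.

Using (F1), compute $R[i,t]=\min_j(-U[i,j]+Y[t,j])$. Call $(i,t)$ *useful* if $X[i,t]+R[i,t]<0$, that is, if $t$ improves on $U[i,j]$ for some $j$. Updating row $i$ of $U$ with $t$ for every useful pair yields $X\star Y$, in $O(d)$ time per pair.

For fixed $i$ and $j$, sort the indices $t$ by $X[i,t]+Y[t,j]$. Those that improve on $U[i,j]$ precede the first sampled index, so their expected number is at most $d$. Hence the expected number of useful pairs is at most $Nd^2$, and the updates take expected time $O(Nd^3)=O(N^2)$. ∎

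**Theorem 3.** *CC-Winner-SCT has a randomized algorithm that is always correct and runs in expected time $nmk/2^{\Omega((\log k)^{1/4})}$.*

*Proof.* Make the tree binary by replacing each vertex with more than two children by a path, whose new vertices have $\rho\equiv0$. The new tree has at most $2n$ vertices. Consider deleting fewer than $k$ edges and giving one candidate to each component. Every such choice yields a $k$-assignment of the same cost. Every canonical assignment arises in this way, since its cells are connected.

Let $p_{x,c}[\ell]$ be the least cost on $T_x$ when $\ell$ edges are deleted and $x$ receives $c$. Let $P_x[\ell]=\min_c p_{x,c}[\ell-1]$. If $x$ has children $u$ and $u'$, then
$$p_{x,c}=\rho(x,c)+\bigl(\min\{p_{u,c},P_u\}*\min\{p_{u',c},P_{u'}\}\bigr),\tag{1}$$
and an absent child contributes the factor $(0)$. The optimum is $\min_{c,\ \ell<k}p_{r,c}[\ell]$. This is essentially the dynamic program of Constantinescu and Elkind. By Lemma 4 it can be evaluated in time $O(nmk)$, so we may assume that $k$ exceeds any fixed constant.

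Put $s=\lfloor2^{(\gamma/3)\sqrt{\log k}}\rfloor$, so that $s^4\le k$ and $4s^2\le2^{\gamma\sqrt{\log k}}$. By (F2), there is a $\sigma=2^{\Omega((\log k)^{1/4})}$ with $\sigma\le\sqrt s$ such that sequences of length $s$ can be convolved in time $O(s^2/\sigma)$. By cutting them into blocks of length $s$, sequences of lengths $\lambda_1,\lambda_2\ge s$ can be convolved in time $O(\lambda_1\lambda_2/\sigma)$.

Call $x$ *large* if $|T_x|\ge s$, and *small* otherwise. We distinguish three kinds of vertices.

*No large child.* These vertices form disjoint subtrees of size less than $2s$. Evaluating (1) directly on them takes $O(nms)$ time in total.

*Two large children.* The large vertices form a tree with $O(n/s)$ leaves, so there are $O(n/s)$ such vertices. Both operands in (1) have length at least $s$. By Lemma 4, these convolutions take $O(nmk/\sigma)$ time in total. The remaining work is $O(mk)$ per vertex, or $O(nmk/s)$ in total.

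*One large child.* These vertices form $O(n/s)$ vertical paths. Give each of them a weight equal to $1$ plus the size of its small child's subtree, if it has a small child. All weights are at most $s$, and they sum to at most $2n$. We can therefore cut the paths greedily into $O(n/s)$ *segments* of weight at most $2s$.

**Claim.** *Let $x_1,\dots,x_h$ be a segment, listed from the bottom up, and let $x_0$ be the large child of $x_1$. Given the sequences at $x_0$ and at the small children, all sequences at $x_h$ can be computed in expected time $O(mks/\sigma)$.*

*Proof of the claim.* Abbreviate $p_{x_j,c}$ to $p_{j,c}$ and $P_{x_j}$ to $P_j$. Let $q_{j,c}=\rho(x_j,c)+\min\{p_{u,c},P_u\}$ if $x_j$ has a small child $u$, and let $q_{j,c}=(\rho(x_j,c))$ otherwise. For $0\le i<j\le h$, put
$$Q^c_{ij}=q_{i+1,c}*\dots*q_{j,c},\qquad Q_{ij}=\min_c Q^c_{ij}.$$
These sequences have length at most $2s$, and $h\le2s$. All of them can be computed in time $O(ms^4)$.

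Equation (1) reads $p_{j,c}=q_{j,c}*\min\{p_{j-1,c},P_{j-1}\}$. Convolution distributes over minima, so unrolling gives
$$p_{j,c}=\min\Bigl\{p_{0,c}*Q^c_{0j},\ \min_{0\le i<j}P_i*Q^c_{ij}\Bigr\}.\tag{2}$$
Let $G_j=\min_c\,(p_{0,c}*Q^c_{0j})$. Minimizing (2) over $c$ gives
$$P_j[\ell+1]=\min\Bigl\{G_j[\ell],\ \min_{0\le i<j}(P_i*Q_{ij})[\ell]\Bigr\}.\tag{3}$$

We proceed in three steps, with $d=2sh\le4s^2$.

1. Form the $k\times m$ matrix $X[\ell,c]=p_{0,c}[\ell]$ and the $m\times d$ matrix $Y[c,(j,t)]=Q^c_{0j}[t]$. Compute $X\star Y$ by $\lceil m/k\rceil$ applications of Lemma 5 with $N=k$. Then read off $G_j[\ell]=\min_t\,(X\star Y)[\ell-t,(j,t)]$.
2. Compute $P_1,\dots,P_h$ in this order from (3), in time $O(ks^3)$.
3. Evaluate (2) for $j=h$ only. The first term takes $O(ks/\sigma)$ time per candidate. The second term, for all $\ell$ and $c$ at once, is the product of the $k\times d$ matrix $X'[\ell,(i,t)]=P_i[\ell-t]$ and the $d\times m$ matrix $Y'[(i,t),c]=Q^c_{ih}[t]$. It takes $\lceil m/k\rceil$ applications of (F1).

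The expected total is $O(ms^4+ks^3+mks/\sigma)+mk\log^{O(1)}k$. This is $O(mks/\sigma)$, because $s^4\le k\le m$ and $s/\sigma\ge\sqrt s$ outgrows every power of $\log k$. ∎

Summing over the $O(n/s)$ segments and the other vertices gives expected time $O(nmk/\sigma)$.

To recover a committee, we trace the optimum back through $O(n)$ entries. Each of them can be recomputed from the stored sequences, together with a minimizer, in time $O(ms^2)$, using its definition, (1) or (2). This is within the same bound. ∎

The proof needs only that some optimal assignment has connected cells. It therefore also improves the $O(kn^2)$ bound of Tamir (1996) for the $k$-median problem on trees, by the same factor.

## 5 Preferences Single-Crossing on a Grid

Our structural result holds for every median graph, so we work in that generality. A *halfspace* is a non-empty convex set whose complement is non-empty and convex.

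**Definition 1.** A partition of a convex set $X$ is *laminar* if it has a single part, or if there is a halfspace $H$ such that:

- $X\cap H$ and $X\setminus H$ are non-empty unions of parts, and
- the induced partitions of these two sets are laminar.

In a grid, the convex sets are the boxes, and the halfspaces are the sets $\{v:v_i\le t\}$ with $1\le t<n_i$ and their complements. For two-dimensional grids, Definition 1 thus describes the laminar tilings of Constantinescu and Elkind. Their Conjecture 1 states that some optimal tiling is laminar. We will prove that every canonical one is.

Say that $abc$ *occurs* if some voter $v$ has $a\succ_v b\succ_v c$. The only property of the preferences that we need for the key step is the following known one, a form of Sen's (1966) value restriction (see Clearwater, Puppe, and Slinko 2015).

**Lemma 6.** *The orders $abc$, $bca$ and $cab$ cannot all occur.*

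*Proof.* Given three such voters, each of the convex sets $V_{ab}$, $V_{bc}$ and $V_{ca}$ contains two of them, and hence contains their median. The median voter would have cyclic preferences. ∎

Fix $W\subseteq C$ with $|W|\ge2$ such that every member of $W$ is some voter's favorite in $W$. In the next two lemmas, all candidates belong to $W$.

We say that $c\notin\{a,b\}$ *splits* the pair $\{a,b\}$ if both $cab$ and $cba$ occur. Such a splitter is *inner* if no voter ranks $c$ below both $a$ and $b$.

**Lemma 7.** *Let $c$ split $\{a,b\}$. If $c$ is inner, then $V_{ac}\subsetneq V_{ab}$. Otherwise no voter ranks $c$ between $a$ and $b$, that is, $V_{ac}=V_{bc}$.*

*Proof.* If $c$ is inner, then $a\succ_v c$ forces $c\succ_v b$, so $V_{ac}\subseteq V_{ab}$. A voter with $cab$ shows that the inclusion is strict.

Otherwise, by symmetry, we may assume that $abc$ occurs. Since $cab$ occurs, Lemma 6 excludes $bca$. As $b$ is some voter's favorite, $bac$ must occur. Since $cba$ occurs too, Lemma 6 excludes $acb$. ∎

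**Lemma 8.** *Some pair of distinct candidates in $W$ has no splitter.*

*Proof.* Call a pair *tight* if it has no inner splitter. Tight pairs exist: by Lemma 7, any distinct $a,b$ that minimize $|V_{ab}|$ form one. Fix a voter $r$, and choose a tight pair $\{a,b\}$ whose members are as far apart as possible in $\succ_r$.

Suppose that $\{a,b\}$ has a splitter. By Lemma 7, every splitter $c$ satisfies $V_{ac}=V_{bc}$. Choose a splitter $c$ for which this set is smallest.

We claim that $\{a,c\}$ is tight. Suppose instead that it has an inner splitter $d$. Then $dca$ occurs while $bca$ does not, so $d\neq b$. We examine four voters.

1. Some voter has $dca$. Since $V_{ac}=V_{bc}$, she prefers $c$ to $b$. So $dcb$ occurs.
2. Some voter's favorite is $b$. Since $V_{ac}=V_{bc}$, she prefers $a$ to $c$. She does not rank $d$ below both $a$ and $c$, so she prefers $d$ to $c$. So $bdc$ occurs.
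3. Some voter has $cba$. By items 1 and 2 and Lemma 6, $cbd$ does not occur, so she prefers $d$ to $b$. So $dba$ occurs.
4. Some voter has $cab$. She does not rank $d$ below both $a$ and $c$, so she prefers $d$ to $a$. So $dab$ occurs.

By items 3 and 4, $d$ splits $\{a,b\}$. But Lemma 7, applied to the inner splitter $d$ of $\{a,c\}$, gives $V_{ad}\subsetneq V_{ac}$. This contradicts the choice of $c$ and proves the claim.

The choice of $c$ was symmetric in $a$ and $b$, so $\{b,c\}$ is tight as well. Voter $r$ does not rank $c$ between $a$ and $b$. Hence one of the tight pairs $\{a,c\}$ and $\{b,c\}$ is farther apart in $\succ_r$ than $\{a,b\}$, a contradiction. ∎

**Theorem 4.** *If preferences are single-crossing on a median graph, then the cells of every canonical assignment form a laminar partition. In particular, the conjecture of Constantinescu and Elkind is true.*

*Proof.* Let $w$ be canonical. We show by induction on $|W|$ that, if the cells of a non-empty set $W\subseteq w(V)$ have a convex union $X$, then they partition $X$ laminarly. The case $|W|=1$ is trivial.

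Let $|W|\ge2$. Each $c\in W$ is the favorite in $W$ of all voters in its cell, so Lemma 8 provides a pair $\{a,b\}\subseteq W$ with no splitter in $W$. The halfspace $V_{ab}$ contains the cell of $a$ and avoids the cell of $b$. If the cell of another $c\in W$ met both $V_{ab}$ and $V_{ba}$, then $c$ would split $\{a,b\}$. Thus $X\cap V_{ab}$ and $X\cap V_{ba}$ are non-empty convex unions of cells, and the induction hypothesis applies to both. ∎

Theorem 4 makes the dynamic program proposed by Constantinescu and Elkind exact. We state it for arbitrary dimension.

**Theorem 5.** *CC-Winner-SCG on the grid $[n_1]\times\dots\times[n_d]$ can be solved in time $O\bigl(n^2(m+k^2(n_1+\dots+n_d))\bigr)$. This is polynomial even if $d$ is part of the input.*

*Proof.* For a box $X$, let $S(X,c)=\sum_{v\in X}\rho(v,c)$. Let $dp[X,\ell]$ be the least cost of a laminar partition of $X$ into at most $\ell$ parts, with one candidate for each part. By Definition 1,
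$$dp[X,\ell]=\min\Bigl\{\min_c S(X,c),\ \min_{H,\ 1\le t<\ell}\bigl(dp[X\cap H,t]+dp[X\setminus H,\ell-t]\bigr)\Bigr\},$$
where $H$ ranges over the halfspaces that divide $X$. The value $dp[V,k]$ is the cost of some $k$-assignment, and by Theorem 4 it is optimal.

There are $\prod_i n_i(n_i+1)/2\le n^2$ boxes, which we process in order of size. For a box with more than one voter, the vector $S(X,\cdot)$ is the sum of the vectors of two smaller boxes. It and its minimum therefore take $O(m)$ time. Each of the $k$ entries of a box takes a further $O(k\sum_i n_i)$ time. ∎

## 6 Preferences Single-Crossing on a Median Graph

The recurrence of Theorem 5 is valid on every median graph, but there may be exponentially many convex sets. We now show that no polynomial-time algorithm exists unless P = NP.

The rankings we use are group-separable, a domain on which the rule is known to be hard (Faliszewski, Karpov, and Obraztsova 2022). That result does not settle our question, because completing a group-separable profile to a median graph may require exponentially many voters.

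**Theorem 6.** *For preferences single-crossing on a median graph $G$, CC-Winner is NP-hard in each of the following cases:*

*(a) $\rho$ is the Borda misrepresentation function;*

*(b) $G$ is the Cartesian product of two stars and $\rho$ takes values in $\{0,1\}$.*

*Proof.* Let $\Gamma$ be a triangle-free graph on $[N]$. Its *simplex graph* $G_\Gamma$ (Bandelt and van de Vel 1989) has as vertices the cliques of $\Gamma$: the empty set, the singletons and the edges. Two cliques are adjacent if they differ in one element.

We recall why $G_\Gamma$ is a median graph. Cliques are closed under taking subsets, so the distance between two of them is the size of their symmetric difference. The only possible median of three cliques is therefore the set of elements that lie in at least two of them. Any two such elements lie in a common clique, so this set is itself a clique.

The candidates are $[N]\cup\{z\}$. Voter $K$ ranks the elements of $K$ in increasing order, then $z$, and then the rest of $[N]$ in decreasing order. She prefers $x$ to $z$ exactly when $x\in K$. For $x<y$, she also prefers $x$ to $y$ exactly when $x\in K$. Membership of $x$ changes at most once along a shortest path, so these preferences are single-crossing on $G_\Gamma$.

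(a) Deciding whether a triangle-free graph $\Gamma$ has a vertex cover of size $t\le N$ is NP-hard (Poljak 1974). Attaching a leaf to a voter, with a copy of her ranking, preserves both the median property and the single-crossing property. Let $d^+(x)$ be the number of neighbors of $x$ in $\Gamma$ that are greater than $x$. Attach leaves so that there are $N^2+1$ voters of type $\emptyset$, and $N-d^+(x)\ge1$ voters of each type $\{x\}$. Set $k=t+1$.

A committee without $z$ costs more than $N^2$. Consider a committee $\{z\}\cup Y$ with $Y\subseteq[N]$ and $|Y|\le t$. Its cost is:

- $0$ for a voter of type $\emptyset$;
- $\mathbf 1[x\notin Y]$ for a voter of type $\{x\}$;
- $\mathbf 1[x\notin Y]+\mathbf 1[x\notin Y\text{ and }y\notin Y]$ for the voter $\{x,y\}$ with $x<y$.

The total is $N(N-|Y|)$ plus the number of edges not covered by $Y$. Hence the optimum is at most $N(N-t)$ if and only if $\Gamma$ has a vertex cover of size $t$.

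(b) It is NP-hard to choose $k$ vertices of a bipartite graph $\Gamma'$ that cover as many edges as possible (Apollonio and Simeone 2014; Joret and Vetta 2015). Let $\Gamma$ be the complete bipartite graph with the same sides as $\Gamma'$. A clique of $\Gamma$ consists of at most one vertex from each side, so $G_\Gamma$ is a product of two stars.

Set $\rho(K,c)=1$ if $K$ is an edge of $\Gamma'$ and $c\notin K$, and $\rho(K,c)=0$ otherwise. This is consistent with the rankings. The cost of a committee is the number of edges of $\Gamma'$ that it leaves uncovered. ∎

## 7 Conclusions and Future Work

Chamberlin–Courant winners can be found in linear time on a line, and on a tree whenever $n\ge mk$. Canonical assignments are laminar on every median graph. This makes products of any number of paths tractable, whereas a product of just two trees is already hard.

The main remaining gap concerns trees with $n=O(m)$. There our saving is subpolynomial in $k$ and of theoretical interest only. Alman and Vassilevska Williams (2026) recently obtained truly subquadratic algorithms for $(\min,+)$-convolution. A polynomial saving in Theorem 3 does not follow directly, because the size of our segments is limited by the range of (F1). Whether CC-Winner-SCT can be solved in time $O(nmk^{1-\varepsilon})$ for some $\varepsilon>0$ remains open.
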